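# Exact critical amplitudes and logarithmic drift of the universal ratios in the square-lattice 4-state Potts model

Claude

*Autonomous unpublished manuscript*

## Abstract

The amplitudes of the correlation length, specific heat and magnetization of the square-lattice $q$-state Potts model are derived in closed form for $1\le q\le4$. The formulas reproduce the Onsager and Yang amplitudes and the best series value for bond percolation. At $q=4$ they also fix the non-universal scale of the logarithmic corrections, so that no parameter has to be fitted.

The logarithms do not cancel in effective amplitude ratios. The universal coefficient of the leading correction is found exactly for the correlation lengths, and by form factors for the susceptibilities. It accounts for the gap between the lattice estimate $\Gamma_+/\Gamma_L=6.49(44)$ and the field-theory value near 4.

## 1 Introduction

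The Potts model has Hamiltonian $H=-\sum_{\langle ij\rangle}\delta_{s_is_j}$, where each spin takes $q$ values. On the square lattice it is critical at inverse temperature $K_c=\ln(1+\sqrt q)$. Put
$$K=K_c(1-\tau),\qquad L=-\ln|\tau|,\qquad \delta=\left|\ln\frac{e^K-1}{\sqrt q}\right| .$$
Dual temperatures have the same $\delta$.

Let $f$ be the reduced free energy per site, $E=\partial_Kf$ the energy and $C=-K^2\partial_K^2f$ the specific heat. Let $M$ be the magnetization, equal to 1 at zero temperature, and $m=1/\xi_+$ the inverse of the true high-temperature correlation length. The susceptibilities $\chi_+,\chi_L,\chi_T$ are the variances per site of the number of spins of one colour. They refer to the disordered phase and to the majority and a minority colour of the ordered phase.

For $q=4$ one has [2,3], with $\alpha=2/3$,
$$\xi_+\simeq\xi_0|\tau|^{-2/3}L^{1/2},\qquad C\simeq\frac A\alpha|\tau|^{-2/3}L^{-1},$$
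$$\left(1-\tfrac1q\right)M\simeq B|\tau|^{1/12}L^{-1/8},\qquad \chi_i\simeq\Gamma_i|\tau|^{-7/6}L^{3/4}.$$
The factor $1-1/q$ matches the values of $B$ tabulated in [1]. For $q<4$ the amplitudes are defined in the same way, with the appropriate exponents and no logarithms. The combinations $R_C^+=A\Gamma_+/B^2$ and $R_C^-=A\Gamma_L/B^2$ are universal.

The two-kink approximation to the scaling field theory gives $\Gamma_+/\Gamma_L=4.013$ and $\Gamma_T/\Gamma_L=0.129$ [4–6]. Shchur, Berche and Butera (SBB) [1] instead obtained $6.49(44)$ and $0.154(12)$ from lattice data, together with $A=1.327(12)$ and $B=1.157(1)$. They argued that all logarithms cancel in effective ratios, and suspected the two-kink approximation.

Later simulations of the Baxter–Wu model, which has no logarithms, support the field theory [7,8]. They do not explain the Potts data. Delfino, Barkema and Cardy [5] had warned that terms of order $1/L$ need not cancel, but did not compute them. As far as I know, the lattice amplitudes have been known only numerically for $q\neq2$.

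The results of this paper are as follows. At $q=4$ define a running coupling $u<1$ by
$$u\,e^{1/u}=4\hat\tau^{-2/3},\qquad \hat\tau=2\sqrt\pi\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\,\delta\simeq k|\tau|,\qquad k=3\sqrt\pi\,\ln3\,\frac{\Gamma(3/4)}{\Gamma(1/4)} .\tag{1}$$
Section 3 gives $m$, $f$ and $M$ through relative order $u$. Their amplitudes are
$$A=\frac{\Gamma(1/3)^6\,k^{4/3}}{16\sqrt3\,\pi^3}=1.06554,\qquad B=1.17307,\qquad \xi_0=0.20034 .\tag{2}$$
At dual temperatures the effective ratios behave as
$$\frac{\xi_+}{\xi_-}=\sqrt3\Big(1+\frac{\pi u}{3\sqrt3}\Big),\qquad \frac{\chi_+}{\chi_L}\approx4.01\,(1+2.56u),\qquad \frac{\chi_T}{\chi_L}\approx0.129\,(1+0.59u),\tag{3}$$
up to $O(u^2)$. The first formula is exact. The other two rely on a truncated spectral sum.

The method extends the one that Lukyanov and Zamolodchikov [10] and Lukyanov [11] used for correlation amplitudes of the XXZ chain, including the limit to the isotropic point. The closest applications concern the gap of dimerized spin chains [12].

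"Exact" has its usual meaning in integrable field theory. I take as inputs the Coulomb-gas continuum limit, the vacuum expectation values proposed and tested in [10,13], and the analyticity of the renormalization group (RG) near $q=4$ [2]. No rigorous lattice theorem is claimed.

## 2 Analytical procedures

This section treats $1\le q<4$. Put
$$\sqrt q=2\cos\pi\epsilon,\qquad g=1-\epsilon,\qquad \frac1\nu=3-\frac3{2g},\qquad x_w=\frac{w(w+2\epsilon)}{2g}.$$

### 2.1 Height representation

The cluster boundaries are loops on the medial lattice, which has spacing $a=1/\sqrt2$. They define an integer height $h$, even on sites and odd on faces. A loop across which $h$ changes inwards by $\pm1$ has weight $e^{\pm i\pi\epsilon}$ [14]. Inserting $e^{i\pi wh}$ changes the weight of each surrounding loop to $2\cos\pi(w+\epsilon)$.

At criticality this is the six-vertex model with weights $1,1,2\cos(\pi\epsilon/2)$, which are invariant under $h\to-h$. The coarse-grained field $\phi\approx\pi h$ has the action [15]
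$$S=\int d^2x\left[\frac g{4\pi}(\nabla\phi)^2-\mu e^{-2i\phi}-\mu'e^{i\phi}\right].\tag{4}$$
The exponentials are normalized to the Gaussian two-point function $r^{-w^2/g}$. In the loop model $e^{iw\phi}$ has dimension $x_w$. Thus $e^{-2i\phi}$ is the marginal screening field, $e^{i\phi}$ is the thermal field, and $e^{2i\phi}$ gives only corrections to scaling.

Shifting $w$ by an integer changes $e^{i\pi wh}$ at most by a sign. Its expansion in continuum fields therefore involves a single even function $N$:
$$e^{i\pi wh}=\sum_{n\in\mathbb Z}(\pm1)^nN(w+n)\,e^{i(w+n)\phi}+\dots\tag{5}$$
The upper sign applies to sites and the lower to faces. The task is to find $N$, $\mu'$ and $\mu$.

### 2.2 Normalization of the exponential fields

The function $N$ belongs to the critical model, so any solvable massive deformation determines it. I use regime III of the unrestricted solid-on-solid model [16], with elliptic parameter $\eta\to0$. In this limit its kink mass is $m_s=(4/a)e^{-\pi^2/2\eta}$. Its local height probability is proportional to $\sin(\pi\epsilon h)\,e^{-\eta g(h-h_0)^2}$, where $h_0$ labels the vacuum.

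For $|w+\epsilon|<1/2$, Poisson summation gives
$$\left\langle\frac{\sin\pi(w+\epsilon)h}{\sin\pi\epsilon h}\right\rangle\simeq\frac{\sin\pi(w+\epsilon)h_0}{\sin\pi\epsilon h_0}\left(\frac{am_s}4\right)^{x_w}.\tag{6}$$
For $1\ll-\mathrm{Im}\,h_0\ll1/\eta$ the loop weights become those of Section 2.1, and the observable becomes $e^{i\pi wh}$.

The scaling limit of this model is the sine-Gordon theory with potential $\cos2g\phi$, up to a constant shift of $\phi$. For the unshifted theory [10],
$$\langle e^{iw\phi}\rangle=\left[\frac{m_s\sqrt\pi\,\Gamma(\frac1{2\epsilon})}{2\Gamma(\frac g{2\epsilon})}\right]^{w^2/2g}\exp\int_0^\infty\frac{dt}t\Big[W_0-\frac{w^2}{2g}e^{-2t}\Big],$$
$$W_0=\frac{\sinh^2wt}{2\sinh gt\,\sinh t\,\cosh\epsilon t}.$$
The shift adds a term linear in $w$ to the logarithm of this average. Since $N$ is even, it is fixed by comparing the even parts of the logarithms with (6):
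$$N(w)=\rho^{w^2/2g}\exp\left\{-\int_0^\infty\frac{dt}t\Big[W_0-\frac{w^2}{2g}e^{-2gt}\Big]\right\},\qquad \rho=\frac{a\,\Gamma(\frac12+\frac1{2\epsilon})}{2\sqrt\pi\,\Gamma(1+\frac1{2\epsilon})}.\tag{7}$$

The integral diverges at $w=1$, where $N$ has a simple zero. Subtract $e^{-2(1-w)t}-e^{-2gt}$ inside the bracket and rescale $t$. This gives
$$N'(1)=-\frac{\rho^{1/2g}e^{I/2}}{g},\qquad I=\int_0^\infty\frac{dt}t\left[1-\frac{\tanh(\epsilon t/g)}{\tanh t}-\Big(1-\frac\epsilon g\Big)e^{-2t}\right].\tag{8}$$
As a check, for $a=1$ the quantity $8N'(1)^2/\pi^2$ is Lukyanov's amplitude of the staggered $\sigma^z$ correlation of the XXZ chain [11].

### 2.3 The thermal coupling

Let $n=1$ if an edge is occupied and $n=0$ otherwise. Leaving the critical point multiplies the weight by $e^{\pm\delta(n-1/2)}$ for each edge. Let $h_1,h_2$ be the heights at the ends of the edge and $h_3,h_4$ those on the adjacent faces. Put $v=(h_3+h_4-h_1-h_2)/2$.

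If $v=\pm1$, the edge is occupied with weight $e^{i\pi\epsilon v/2}$ and empty with weight $e^{-i\pi\epsilon v/2}$. If $v=0$, the heights determine $n$ by a rule invariant under $h\to-h$. Averaging at fixed heights therefore gives
$$n-\tfrac12=(\text{even in }h)+\tfrac i2\,v\tan\tfrac{\pi\epsilon}2 .$$

Differentiating (5) at $w=0$ gives $\pi h=\phi\pm2N'(1)\sin\phi+\dots$. Hence $v\simeq(4/\pi)|N'(1)|\sin\phi$. The even part contributes a multiple of $\cos\phi$.

The harmonic $e^{-i\phi}$ must cancel between the two parts. Otherwise the perturbation would be of sine-Gordon type, with thermal eigenvalue $2-1/2g$ instead of the known $3-3/2g$ [15]. This fixes the coefficient of $\cos\phi$. Since there are two edges per unit area, in the ordered phase
$$\mu'=\frac4\pi\,|N'(1)|\tan\frac{\pi\epsilon}2\;\delta .\tag{9}$$

### 2.4 The screening coupling and the amplitudes

The action (4) is the complex Bullough–Dodd model. I quote the results of Section 3 of [13], continued to $b^2=-1/g$. Define
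$$\hat\mu=\pi\mu\frac{\Gamma(1-\frac1g)}{\Gamma(\frac1g)},\qquad \hat\mu'=2\pi\mu'\frac{\Gamma(1-\frac1{4g})}{\Gamma(\frac1{4g})},\qquad \Lambda=(\hat\mu^{1/2}\hat\mu')^\nu .$$
The mass formula of [13] refers to the bound state, whose mass is $m_B=2m\sin\pi(\nu-\frac13)$ [17]. In terms of the kink mass $m$, the mass formula and the singular free energy read
$$m=\frac{\sqrt3\,\Gamma(\frac13)\Gamma(\nu-\frac13)}{\pi\,\Gamma(\nu)}\,\Lambda,\qquad f_s=-\frac{m^2\sin\pi(\nu-\frac13)}{4\sqrt3\,\sin\pi\nu}.\tag{10}$$
The expectation values are
$$\langle e^{iw\phi}\rangle=(2^{1/3}\Lambda)^{x_w}\,\hat\mu^{w/2}\exp\int_0^\infty\frac{dt}t\Big[\frac{\Psi\sinh wt}{Q}-\frac{w^2}{2g}e^{-2gt}\Big],\tag{11}$$
where $Q=\sinh t\,\sinh2gt\,[1+2\cosh(4g-2)t]$ and
$$\begin{aligned}\Psi={}&\sinh(4g-1+w)t+\sinh(2\epsilon+w)t+\sinh(2g-1+w)t\\&-\sinh(2g-1-w)t-\sinh(2g+1+w)t .\end{aligned}$$

Multiply (11) by (7). The two integrands combine by the addition formulas, and
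$$P(w)\equiv N(w)\langle e^{iw\phi}\rangle=(2^{1/3}\rho\Lambda)^{x_w}\,\big(\hat\mu\,\rho^{-2\epsilon/g}\big)^{w/2}\,e^{-Y(w)},$$
$$Y(w)=\int_0^\infty\frac{dt}t\,\frac{\sinh wt\,\sinh(w+2\epsilon)t\,\,(\cosh3gt-\cosh\epsilon t)}{Q\cosh\epsilon t}.\tag{12}$$

For $|w+\epsilon|<1/2$, $P(w)$ is the leading term of $\langle e^{i\pi wh}\rangle$. This lattice average depends on $w$ only through the loop weight $2\cos\pi(w+\epsilon)$, so $P$ must be even in $w+\epsilon$. Both $x_w$ and $Y(w)$ are even in $w+\epsilon$. It follows that
$$\hat\mu=\rho^{2\epsilon/g}.$$
This agrees with the umklapp coupling that Lukyanov obtained for the XXZ chain by another argument [11]. Together with (8) and (9) it gives
$$\boxed{(\rho\Lambda)^{1/\nu}=\frac{8\rho^2}{g}\,\tan\frac{\pi\epsilon}2\;e^{I/2}\,\frac{\Gamma(1-\frac1{4g})}{\Gamma(\frac1{4g})}\;\delta .}\tag{13}$$

The magnetization is the probability that no loop surrounds a site, which corresponds to $w=\frac12-\epsilon$. At this value the terms $n=0$ and $n=-1$ of (5) are equal, by the same symmetry. Writing $x_\sigma=(1-4\epsilon^2)/8g$ and $Y=Y(\frac12-\epsilon)$, one obtains
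$$\boxed{M=2\,(2^{1/3}\rho\Lambda)^{x_\sigma}\,e^{-Y}.}\tag{14}$$
Equations (10), (13) and (14) determine the three amplitudes for $q<4$.

### 2.5 Tests

None of the following cases was used in the derivation.

**Ising model.** Here $\rho=3/(16\sqrt2)$, $e^{I/2}=\Gamma(\frac13)/\Gamma(\frac23)$ and $Y=\frac18\ln3+\frac16\ln2$. The formulas give $m=2|K-K_c|$ and $M=(2\sqrt2\,m)^{1/8}$. These are exactly the results of Onsager and Yang.

**Three-state model.** Here $\rho=5/(32\sqrt2)$, $e^{I/2}=\Gamma(\frac15)\Gamma(\frac35)/[\Gamma(\frac25)\Gamma(\frac45)]$ and $Y=0.20024$. Then
$$m=1.93380\,|\tau|^{5/6},\qquad A=0.3998,\qquad B=0.8190 .$$
The numerical values are $A\approx0.40$ and $B\approx0.819$ [18].

**Bond percolation.** Here $\rho=\sqrt2/(3\pi)$, $I=0.877002$ and $\delta\simeq4|p-\frac12|$, so $m=5.39844\,|p-\frac12|^{4/3}$. The singular part of the number of clusters per bond is
$$-\tfrac12\,\partial_qf_s=-\frac{m^2}{4\sqrt3}=-4.20645\,|p-\tfrac12|^{8/3}.$$
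Mertens, Jensen and Ziff [19] find $-4.2063(2)$ from series. Their less precise Monte Carlo value is $-4.211(1)$.

## 3 Critical amplitudes of the 4-state model

### 3.1 Temperature dependence of the observables

Appendix A shows that, near $q=4$,
$$m=\lambda\,\hat m(u,q),\qquad f_s=\lambda^2\hat f(u,q),\qquad M=e^{-(1-4\epsilon^2)z/8}\,\hat M(u,q).\tag{15}$$
The hatted functions have expansions in $u$ and in $4-q=O(\epsilon^2)$. The variables $u,z,\lambda$ are explicit functions of $\hat\tau$, with two special cases:
$$q=4:\qquad z=1/u,\qquad \lambda=2u^{-1/2}e^{-1/u},\qquad u\text{ given by (1)};\tag{16}$$
$$q<4,\ \tau\to0:\qquad u\to2\epsilon,\qquad \lambda\sqrt\epsilon\simeq e^{-gz}\simeq(\epsilon^{3/2}\hat\tau)^\nu .\tag{17}$$
The terms linear in $u$ at $q=4$ can therefore be read from the terms linear in $\epsilon$ of the amplitudes found above.

Up to relative errors $O(\epsilon^2)$,
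$$\rho=\sqrt{\frac\epsilon{4\pi}}\Big(1-\frac\epsilon4\Big),\qquad e^{I/2}=\sqrt{\frac{\pi g}{2\epsilon}}\Big(1-\frac{\gamma_E\epsilon}2\Big),\qquad \nu=\frac23(1+\epsilon),$$
$$\frac{\Gamma(1-\frac1{4g})}{\Gamma(\frac1{4g})}=\frac{\Gamma(\frac34)}{\Gamma(\frac14)}\Big[1+\frac\epsilon2(\gamma_E+3\ln2)\Big].$$
Euler's constant $\gamma_E$ cancels in (13), which becomes
$$(2\rho\Lambda)^{1/\nu}=\epsilon^{3/2}\hat\tau\,[1+O(\epsilon^2)].$$
This is precisely the singular dependence on $\epsilon$ required by (17), which provides a further check. Hence
$$2\rho\Lambda=e^{-gz}\,[1+O(\epsilon^2)],\qquad \Lambda=\sqrt\pi\,\lambda\Big[1+\frac\epsilon4+O(\epsilon^2)\Big].\tag{18}$$

Insert (18) in (10), use $(\ln\Gamma)'(\frac13)-(\ln\Gamma)'(\frac23)=-\pi/\sqrt3$, and replace $\epsilon$ by $u/2$. At $q=4$ this gives
$$m=\frac{3\,\Gamma(\frac13)^3}{4\pi^{3/2}}\,\hat\tau^{2/3}u^{1/2}\left[1+\Big(\frac18-\frac\pi{3\sqrt3}\Big)u+O(u^2)\right].\tag{19}$$
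Equation (1) implies
$$\frac3{2u}=L+\frac32\ln L+\frac32\ln\frac83-\ln k+o(1).$$
The first two terms are the universal ones of [3]. The non-universal constant equals $0.79096$. In particular
$$\xi_0^{-1}=\frac{3\,\Gamma(\frac13)^3}{4\pi^{3/2}}\,k^{2/3}\sqrt{\frac32}.$$

### 3.2 The magnetization amplitude

Equations (14) and (18) give $\hat M=2^{1-2x_\sigma/3}e^{-Y}$, up to relative order $\epsilon^2$. At $\epsilon=0$, the integral (12) is
$$Y_0=\frac14\int_0^\infty\frac{dt}t\,\frac{\tanh\frac t2\,\tanh\frac{3t}2}{\cosh t}=0.122168 .$$
Its derivative with respect to $\epsilon$ is
$$\frac14\int_0^\infty dt\,\frac{\tanh\frac t2\tanh\frac{3t}2}{\cosh t}\left[2\coth2t-3\coth\frac{3t}2+\frac{8\sinh2t}{1+2\cosh2t}\right]=\frac{13}{12}\ln2-\frac38 .$$
The substitution $y=\cosh t$ makes the last integrand rational. Since $x_\sigma=\frac18(1+\epsilon)+O(\epsilon^2)$,
$$M=2^{11/12}e^{-Y_0}\,e^{-1/8u}\left[1-\Big(\frac7{12}\ln2-\frac3{16}\Big)u+O(u^2)\right].\tag{20}$$
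Using $e^{-1/u}=u\hat\tau^{2/3}/4$ and $u\simeq3/(2L)$, one finds
$$B=\tfrac34\,2^{11/12}e^{-Y_0}\big(\tfrac38k^{2/3}\big)^{1/8}=1.17307 .$$

### 3.3 The specific heat and the energy

The same expansion of (10) gives
$$f_s=-\frac{m^2}{4\sqrt3}\Big[1+\frac{2\pi u}{3\sqrt3}+O(u^2)\Big]=-\frac{3\sqrt3\,\Gamma(\frac13)^6}{64\pi^3}\,\hat\tau^{4/3}u\Big[1+\frac u4+O(u^2)\Big].\tag{21}$$
By (1), $d\ln u/d\ln\hat\tau=\frac23u+O(u^2)$. With $E_0$ the critical energy, the singular parts therefore obey
$$K_c|\tau||E-E_0|=\tfrac43|f_s|\Big(1+\frac u2\Big),\qquad \tau^2C=\tfrac49|f_s|\Big(1+\frac{5u}2\Big),\tag{22}$$
up to $O(u^2)$. The value of $A$ in (2) follows.

### 3.4 The susceptibilities

The low-temperature correlation length is $1/m_B$. Expanding $m_B/m=2\sin\pi(\nu-\frac13)$, which is the spectrum of [17], gives the first formula in (3).

For the susceptibilities, represent the Potts spin by Ising variables $\sigma_1,\sigma_2$ and $\sigma_3=\sigma_1\sigma_2$, so that $\delta_{s,0}-\frac14=\frac14\sum_a\sigma_a$. There are three kinds of kink, and kink $b$ leaves $\sigma_b$ unchanged.

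Let $F_{ab}(\theta)$ be the form factor of $\sigma_a/M$ on two kinks of kind $b$. By symmetry it equals $F_\parallel$ for $a=b$ and $F_\perp$ otherwise. Let $F_B$ be the form factor on the bound state. Let $Z_1$ be the squared one-particle form factor of $\sigma_a/M$ in the dual, disordered phase. The cluster property gives $Z_1=|F_\parallel(\infty)|$ [4].

With $c=\cosh(\theta/2)$, the spectral sums are
$$\chi_+=\frac38\frac{M^2}{m^2}(Z_1+\dots),\qquad \chi_L=\frac9{16}\frac{M^2}{m^2}X_L,\qquad \chi_T=\frac{\chi_L}9+\frac16\frac{M^2}{m^2}X_T,$$
$$X_L=\frac{2m^2F_B^2}{m_B^2}+\int_0^\infty\frac{|F_\parallel+2F_\perp|^2}{12\pi c^2}\,d\theta+\dots,\qquad X_T=\int_0^\infty\frac{|F_\parallel-F_\perp|^2}{4\pi c^2}\,d\theta+\dots\tag{23}$$

The marginal field of the Potts model is the sum of three exactly marginal fields [22]. Each generates an Ashkin–Teller line that singles out one $\sigma_a$, and along each line the thermal perturbation is integrable. It is a sine-Gordon theory with energy dimension $2\zeta/(1+\zeta)$, where $\zeta=1/3$ at the Potts point [6].

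The total shift of the energy dimension is $3u/4$, so each line contributes a shift $2u/9$ of $\zeta$. The first-order change of any quantity is the sum of its three derivatives along these lines.

The masses give a check. Along one line they are $m_1=m_2$, $m_3=2m_1\sin(\pi\zeta/2)$ and $m_B=2m_1\sin\pi\zeta$. The shift of $\ln(m_B/m)$ is then
$$\frac{2u}9\Big(3\pi\cot\frac\pi3-\frac\pi2\cot\frac\pi6\Big)=\frac{\pi u}{3\sqrt3},$$
in agreement with (3).

The form factors are differentiated in Appendix B. To first order in $u$, the one-particle terms are exactly
$$Z_1=Z_0\Big(1+\frac{7\pi u}{9\sqrt3}\Big),\qquad F_B^2=\frac{Z_0^3}3\Big(1-\frac{2\pi u}{3\sqrt3}\Big),\tag{24}$$
where
$$Z_0=\exp\Big(-\int_0^{\pi/3}\frac{t\,dt}{\pi\sin t}\Big)=0.70093 .$$
Quadrature of the two integrals in (23) gives
$$X_L=(0.07653-0.1851u)+(0.04217+0.0489u),\qquad X_T=0.00729+0.0221u .\tag{25}$$
The first bracket is the bound-state term.

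At $u=0$ these numbers reproduce $R_C^-=0.00508$ and $\Gamma_T/\Gamma_L=0.129$ of [4,5]. For $\chi_+$ I use the two-kink value of [4] at $u=0$ and the relative slope of $Z_1$, which supplies 98% of that value. The relative slopes of $Z_1$, $X_L$ and $X_T$ are $1.411$, $-1.148$ and $3.03$. They give the remaining formulas in (3).

### 3.5 The ratios $R_C^\pm$

The estimators built from the energy are $\alpha(1-\alpha)K_c|\tau||E-E_0|\,\chi/(\frac34M)^2$. By (21) and (22), their relative slope in $u$ is $\frac12+\frac{2\pi}{3\sqrt3}$ plus that of $Z_1$ or $X_L$. This gives $3.12$ for $R_C^+$ and $0.56$ for $R_C^-$.

By (22), the estimators built from the specific heat are larger by a factor $1+2u+O(u^2)$. This last statement uses no form factors, and it shows directly that the two estimators considered in [1] cannot both be free of logarithms.

## 4 Discussion

Table 1 collects the amplitudes. The susceptibility amplitudes combine the exact $A$ and $B$ with the two-kink ratios.

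**Table 1.** Amplitudes of the square-lattice 4-state model.

| Amplitude | This work | SBB [1] | Ref. [9] |
|---|---|---|---|
| $A$ | 1.06554 (exact) | 1.327(12) | |
| $B$ | 1.17307 (exact) | 1.157(1) | 1.1621(11) |
| $\xi_0$ | 0.20034 (exact) | | |
| $\Gamma_+$ | 0.0263 (two-kink) | 0.0310(7) | 0.0223(14) |
| $\Gamma_L$ | 0.00656 (two-kink) | 0.00478(24) | 0.00711(10) |
| $\Gamma_T$ | 0.00085 (two-kink) | 0.00074(2) | |

The differences from SBB come from the extrapolation and not from their data. At $|\tau|=0.01$, where $u=0.174$, equations (20)–(22) give $\frac34M=0.587$ and $|E-E_0|=0.123$. The curves fitted in [1] (fit MC 2\*) give $0.578$ and $0.119$. The discrepancies are of the expected relative size $u^2$.

The fitted $\Gamma_L$ can be excluded without form factors. The Cauchy–Schwarz inequality for the covariance of magnetization and energy gives
$$\Gamma_L\ge\frac{\alpha B^2}{144A}=0.00598 .$$

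**Table 2.** Effective ratios $R_0[1+\kappa u+O(u^2)]$. The fourth column runs from $R_0(1+\kappa u)$ to $R_0e^{\kappa u}$, as a rough indication of the second-order term.

| Ratio | $R_0$ [4,5] | $\kappa$ | Value at $\tau=0.01$ | SBB [1] |
|---|---|---|---|---|
| $\chi_+/\chi_L$ | 4.013 | 2.56 | 5.8–6.3 | 6.49(44) |
| $\chi_T/\chi_L$ | 0.129 | 0.59 | 0.142–0.143 | 0.154(12) |
| $R_C^+$ | 0.0204 | 3.12 | 0.031–0.035 | 0.0338(9) |
| $R_C^-$ | 0.00508 | 0.56 | 0.0056 | 0.0052(2) |

Between $|\tau|=0.1$ and $0.01$, the coupling $u$ falls only from $0.26$ to $0.17$. An extrapolation in powers of $\tau$ over such a window returns roughly the effective ratio at its lower end. Table 2 shows that this explains the sign and size of the large deviations found by SBB, with no adjustable parameter. Even at $|\tau|=10^{-6}$, where $u=0.079$, the ratio $\chi_+/\chi_L$ lies about 20% above its limit.

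Two limitations remain. The terms of order $u^2$ have not been computed, so the comparison in Table 2 is only semi-quantitative. The truncation error in the susceptibility amplitudes and their slopes has not been bounded, although the sum rule in Appendix B suggests a few per cent. That truncation does not affect (2), (13), (14) or (19)–(22).

## Appendix A. Solution of the RG equations near $q=4$

Assume, as in [2], that the RG equations are analytic in $q$ and in the dilution field. The critical and tricritical fixed points have Coulomb-gas couplings $1-\epsilon$ and $1+\epsilon$ [15], and they merge at $q=4$.

Order by order, such a one-dimensional flow is determined up to a change of coordinate by its eigenvalues at the two fixed points. Rescaling a relevant field changes its eigenvalue by an arbitrary regular multiple of the beta function. For the relevant fields, too, only the two fixed-point values matter.

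Put $u_*=2\epsilon$, whose square is analytic in $q$, and let $\mathsf h$ be the magnetic field. The known exponents then give the normal form
$$\frac{du}{dl}=-\frac{u^2-u_*^2}{1-u/2},\qquad \frac{d\ln\delta}{dl}=3-\frac3{2-u},\qquad \frac{d\ln\mathsf h}{dl}=2-\frac{1-u_*^2}{4(2-u)} .$$
At $q=4$ these reproduce the coefficients of [3], with dilution field $\psi=-\pi u$.

Define
$$D=u^2-u_*^2,\qquad z=\frac1{u_*}\,\mathrm{artanh}\frac{u_*}u .$$
Then $dz/dl=1/(1-u/2)$. Up to constants analytic in $q$,
$$l=z+\tfrac14\ln D,\qquad \ln\frac{\delta(l)}{\delta}=3l-\tfrac32z,\qquad \ln\frac{\mathsf h(l)}{\mathsf h}=2l-\frac{1-u_*^2}8z .$$
Stop the flow when $\delta(l)=1$, and put $\lambda\propto e^{-l}$. This gives (15), with
$$\lambda=2e^{-z}D^{-1/4},\qquad \hat\tau=\lambda^3e^{3z/2}.\tag{26}$$

The constant factors in (26) and in the definition of $\hat\tau$ are conventions. Changing them replaces $u$ by $u+O(D)$ and multiplies the hatted functions by regular factors. The matching in Section 3.1 determines those functions for the convention chosen.

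At $q=4$ one has $z=1/u$ and $D=u^2$, which gives (1) and (16). For $q<4$ and $z\to\infty$ one has $D\simeq4u_*^2e^{-2u_*z}$, which gives (17).

The hatted functions depend on the value of $u$ at the end of the flow, and this dependence differs from one observable to another. It was omitted in the cancellation argument of [1].

## Appendix B. Form factors to first order in $u$

The two-kink form factors along the Ashkin–Teller line were obtained in [6], and those of $\sigma_3$ are also contained in [20]. On the line that singles out $\sigma_3$, the minimal solutions of the form-factor equations are
$$F_{33}=-2R\tan\frac{\pi\zeta}2,\qquad F_{13}=-\frac Rc,\qquad F_{31}=\frac{iG}{\zeta\sinh\frac{\theta-i\pi}{2\zeta}},$$
$$F_{12}+F_{11}=-\frac{G\,U(\theta)}c,\qquad F_{12}-F_{11}=-\frac{G\,U(2\pi i-\theta)}c .$$
With $y=1+i\theta/\pi$, and with analytic continuation where needed,
$$\ln R=8\int_0^\infty\frac{dt}t\,\frac{\sinh t\,\sinh\zeta t\,\sinh(1+\zeta)t}{\sinh^22t}\,\sinh^2yt,$$
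$$G=-i\sinh\frac\theta2\,\exp\int_0^\infty\frac{dt}t\,\frac{\sinh(\zeta-1)t}{\sinh\zeta t}\,\frac{\sinh^2yt}{\sinh2t\,\cosh t},$$
$$\ln U=\int_0^\infty\frac{dt}t\,\frac{\sinh(1-\zeta)t}{\sinh\zeta t}\,\frac{\cosh(1+y)t-\cosh t}{\sinh2t}.$$
The function $R$ satisfies [20]
$$R(\theta)R(\theta+i\pi)=\frac{R_\infty^2\sinh\theta}{\sinh\theta-i\sin\pi\zeta},\qquad R_\infty=\cos\frac{\pi\zeta}2\,\exp\Big(-\int_0^{\pi\zeta}\frac{t\,dt}{\pi\sin t}\Big).$$

At $\zeta=1/3$ one has $G=-R(4c^2-3)/3$ and $U=(1-2c/\sqrt3)^{-1}$. The form factors reduce to $F_\parallel=-2R/\sqrt3$ and $F_\perp=bF_\parallel$, where $b=\sqrt3/(2c)$.

The $\zeta$-derivatives at this point are Fourier integrals that can be summed by residues. For real $\theta$,
$$\mathrm{Re}\,\partial_\zeta\ln R=r,\qquad \mathrm{Re}\,\partial_\zeta\ln(F_{12}\pm F_{11})=\varphi\mp\omega,\qquad \mathrm{Re}\,\partial_\zeta\ln F_{31}=\varphi+\varrho,$$
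where
$$r=-\frac{7\pi}{6\sqrt3}-\frac{12\theta\sinh\theta+\sqrt3\pi(10\cosh\theta+3)}{24\sinh^2\theta+18},\qquad \varphi=\frac{4\pi}{3\sqrt3}+\frac{\theta\sinh\theta+\pi\cosh\theta/\sqrt3}{\sinh^2\theta+3/4},$$
$$\omega=\frac{\pi(8\cosh\theta-1)}{4\cosh(3\theta/2)},\qquad \varrho=\frac94\,\theta\tanh\frac{3\theta}2-\frac32 .$$

Summing over the three lines, the shift of $F_\parallel$ is $\frac{2u}9\partial_\zeta(F_{33}+2F_{11})$. The shift of $F_\perp$ is $\frac{2u}9\partial_\zeta(F_{31}+F_{13}+F_{12})$. Imaginary terms in the brackets below do not affect (23) at first order and are omitted:
$$F_\parallel=-\frac{2R}{\sqrt3}\left[1+\frac{2u}9\Big(r+2\varphi+\frac{2\pi}{\sqrt3}-2b\omega\Big)\right],$$
$$F_\perp=-\frac{2R}{\sqrt3}\left[b+\frac{2u}9\Big(b\,(r+2\varphi+\varrho)-\omega\Big)\right].$$
These expressions give the integrals in (25). The limit $\theta\to\infty$ gives $Z_1$ in (24).

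The bound-state form factor follows from the pole at $\theta=i\pi\zeta$, where the squared three-particle coupling is $2\tan\pi\zeta$. For $\sigma_3$,
$$F_B^2=\frac{2R_\infty^4\tan^2(\pi\zeta/2)\,\tan\pi\zeta}{R(i\pi+i\pi\zeta)^2}.$$
For $\sigma_1$ and $\sigma_2$ this is divided by $4\sin^2(\pi\zeta/2)$. At $\zeta=1/3$ the common value is $Z_0^3/3$. The logarithmic derivatives are $\pi/\sqrt3$ for $\sigma_3$ and $-2\pi/\sqrt3$ for each of the others. Their sum gives $F_B^2$ in (24).

The sum rule for the spin dimension [21] tests these first-order terms. The two-kink form factor of the trace of the stress tensor is $2\pi m_3^2R$ for kink 3 and $-2\pi m_1^2cF_{31}$ for kinks 1 and 2. Its total relative shift at fixed $m$ is $\frac{2u}9(r+2\varphi+2\varrho)$. Keeping the bound state and the two-kink states gives
$$x_\sigma=0.117+0.062\,u,$$
against the exact $0.125+0.0625\,u$.
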